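\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IA}{\mathcal{A}}
\newcommand{\D}{\Delta}
\newcommand{\cond}{$(*)$}

\begin{document}

\title[Invariant decomposition of functions]{Invariant decomposition of functions with respect to arbitrary commuting transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_1,\dots,T_n$ be commuting self-maps of a set $A$. Farkas and R\'ev\'esz found a system of difference equations satisfied by every sum $f_1+\dots+f_n$ of $T_j$-invariant functions $f_j:A\to\R$, and asked whether it characterizes these sums. This was known for $n\le3$ and for invertible maps. We prove it for all $n$ and all commuting maps.

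We also determine how far the result extends to functions with values in an Abelian group $\Gamma$. It holds for all systems of $n$ maps exactly when $n\le2$, or $n=3$ and $\Gamma$ is divisible, or $n\ge4$ and $\Gamma$ is divisible and torsion free. For a given system it is enough that $\Gamma$ be uniquely divisible by certain primes, which are read off from pairs of the maps. With no assumption on $\Gamma$, a decomposition exists as soon as one exists on every finite subset of $A$. As an application we find all Abelian groups on which a real valued periodic decomposition of an integer valued function can always be replaced by an integer valued one.
\end{abstract}

\maketitle

\section{Introduction}

Let $T_1,\dots,T_n$ be pairwise commuting maps of a set $A$ into itself. Write $\D_Tf:=f\circ T-f$, and call $f$ \emph{$T$-invariant} if $\D_Tf=0$. A function that has a \emph{$(T_1,\dots,T_n)$-invariant decomposition}
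\begin{equation}\label{eq:dec}
f=f_1+\dots+f_n,\qquad \D_{T_j}f_j=0\quad(j=1,\dots,n),
\end{equation}
solves the equation
\begin{equation}\label{eq:diff}
\D_{T_1}\cdots\D_{T_n}f=0,
\end{equation}
since each term is annihilated by one of the commuting factors. The periodic decomposition problem, which goes back to Ruzsa, concerns the way back from \eqref{eq:diff} to \eqref{eq:dec}. Something must be added to \eqref{eq:diff}: if $T_1=T_2$ is the unit shift of $\Z$, then all affine functions solve it, while only the constants decompose.

One can add an assumption on the size or regularity of $f$. For instance, Laczkovich and R\'ev\'esz \cite{LR} proved that \eqref{eq:diff} suffices for bounded real functions. The survey \cite{FRsurvey} describes many results of this kind.

One can also keep all functions and add further equations, and this is the problem treated here. Wierdl \cite{W} showed that none are needed for translations of $\R$ by rationally independent numbers. For general commuting maps, Farkas and R\'ev\'esz \cite{FR} introduced a family of equations, their Condition \cond, in a formulation that they credit to Keleti. They proved that it is always necessary, and that for real functions it is sufficient when $n\le3$. They asked whether it is sufficient for every $n$ \cite[end of Section~2]{FR}. Farkas, Harangi, Keleti and R\'ev\'esz \cite[Theorem~2.3]{FHKR} gave a positive answer for \emph{invertible} maps. We know of no later progress on the question; see also \cite[Section~4]{FRsurvey}.

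We answer the question affirmatively in full (Theorem~\ref{th:main}). If the maps are invertible, an identity between their powers that holds at one point holds on the whole orbit of that point, and the induction of \cite{FHKR} relies on this. In general such an identity is only inherited by the images of the point, so different parts of one orbit obey different identities. Our main new tool, Lemma~\ref{lem:ext}, removes this difficulty. It shows that in the inductive step a decomposition can be continued from any nonempty forward invariant set to the whole orbit. We may therefore move to a set on which any chosen identity holds everywhere.

The proof applies to functions with values in an Abelian group $\Gamma$, and it divides only by certain \emph{singular} primes attached to the system (Theorem~\ref{th:group}). This contains \cite[Theorem~4.1]{FHKR}, which treats functions between torsion free groups, and shows that the range need not be torsion free there.

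In Section~\ref{sec:appl} we show that no singular prime can be dispensed with in the general statement, and we list the pairs $(n,\Gamma)$ for which Condition \cond\ is always sufficient (Theorem~\ref{th:class}). We then prove a criterion valid for all systems and all $\Gamma$ (Theorem~\ref{th:finite}). We also complete the answer to a question raised by K\'arolyi, Keleti, K\'os and Ruzsa \cite{KKKR}: does an integer valued function with a real valued periodic decomposition have an integer valued one with the same periods? The answer is yes on $\Z$ \cite{KKKR} and on all torsion free Abelian groups, but no on $\Z_2\times\Z_2$ \cite{FHKR}. We show that the only further Abelian groups on which it is always yes are the subgroups of $\Q/\Z$ (Corollary~\ref{cor:int}).

\section{Characterization of invariant decompositions}

Throughout, $\N=\{0,1,2,\dots\}$, $\Z_m=\Z/m\Z$, and $\Gamma$ is an additive Abelian group. A function $f:A\to\Gamma$ is \emph{decomposable} if \eqref{eq:dec} holds with functions $f_j:A\to\Gamma$.

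\begin{notation}
For $T:A\to A$ we write $x\sim_Ty$ if $T^lx=T^{l'}y$ for some $l,l'\in\N$. We abbreviate $\sim_{T_j}$ to $\sim_j$.
\end{notation}

This is an equivalence relation, and the $T$-invariant functions are those that are constant on its classes. If $S$ commutes with $T$, then $x\sim_Ty$ implies $Sx\sim_TSy$. The condition of Farkas and R\'ev\'esz reads as follows.

\begin{condition}[Condition \cond]
Let $B_1,\dots,B_N$ be a partition of $\{1,\dots,n\}$ into nonempty blocks. For each $r$ let $S_r=T_{h_r}^{k_r}$, where $h_r\in B_r$ and $k_r\ge1$. If $z\in A$ satisfies
\begin{equation}\label{eq:hyp}
S_rz\sim_iz\qquad\text{for all $r$ and all $i\in B_r$},
\end{equation}
then $\D_{S_1}\cdots\D_{S_N}f(z)=0$.
\end{condition}

\begin{theorem}\label{th:main}
Let $n\ge1$, and let $T_1,\dots,T_n$ be arbitrary pairwise commuting maps of a set $A$ into itself. A function $f:A\to\R$ is decomposable if and only if it satisfies Condition \cond.
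\end{theorem}

To state the version for other groups of values we need to record the identities that hold between two of the maps.

\begin{definition}
Let $S,T$ commute and let $x\in A$. Denote by $H_x(S,T)$ the set of those $(a,b)\in\Z^2$ for which
\[
S^{a+m}T^{b+m}x=S^mT^mx
\]
for some, and hence for all, sufficiently large $m$. This is a subgroup of $\Z^2$. We call $S$ and $T$ \emph{related at $x$} if it contains a pair $(a,b)$ with $ab\ne0$. A prime $p$ is \emph{singular} for $T_1,\dots,T_n$ if there are $i\ne j$ and $x\in A$ such that $T_i,T_j$ are related at $x$ and $H_x(T_i,T_j)\subseteq p\Z^2$.
\end{definition}

\begin{theorem}\label{th:group}
Let $T_1,\dots,T_n$ be pairwise commuting maps of $A$ into itself. Suppose that multiplication by each singular prime is a bijection of $\Gamma$. Then a function $f:A\to\Gamma$ is decomposable if and only if it satisfies Condition \cond.
\end{theorem}

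Theorem~\ref{th:main} is the case $\Gamma=\R$.

\begin{remark}\label{rem:transl}\leavevmode
\begin{enumerate}[1)]
\item For invertible maps, Condition \cond\ reduces to Condition~2.2 of \cite{FHKR}, as is noted there. In particular, for translations by elements $a_1,\dots,a_n$ of an Abelian group $\IA$ it says that
\begin{equation}\label{eq:transl}
\D_{b_1}\cdots\D_{b_N}f=0\quad\text{for all partitions and all }\ b_r\in\bigcap_{i\in B_r}\langle a_i\rangle,
\end{equation}
where $\D_bf(x)=f(x+b)-f(x)$.
\item For these translations, $H=H_x(T_i,T_j)$ is the kernel of $(s,t)\mapsto sa_i+ta_j$. If $0\ne H\subseteq p\Z^2$, then $\langle a_i,a_j\rangle\cong\Z^2/H$ is isomorphic to $\Z_m\times\Z$ or to $\Z_m\times\Z_{m'}$, with $m,m'$ positive multiples of $p$. So $p$ can be singular only if $\IA$ contains a copy of $\Z_p\times\Z$ or of $\Z_p\times\Z_p$.
\end{enumerate}
\end{remark}

This gives the following extension of \cite[Theorem~4.1]{FHKR}.

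\begin{corollary}\label{cor:abel}
Let $\IA$ be a torsion free Abelian group or a subgroup of $\Q/\Z$, let $a_1,\dots,a_n\in\IA$, and let $\Gamma$ be any Abelian group. A function $f:\IA\to\Gamma$ is a sum of $a_j$-periodic functions $f_j:\IA\to\Gamma$ if and only if \eqref{eq:transl} holds.
\end{corollary}

\section{The proof of Theorem~\ref{th:group}}

Write $T^a=T_1^{a_1}\cdots T_n^{a_n}$ for $a\in\N^n$. Necessity is \cite[Theorem~4]{FR}, and the argument does not depend on the group of values.

\begin{proposition}[\textbf{Necessity}]
For any $\Gamma$, every decomposable function $f:A\to\Gamma$ satisfies Condition \cond.
\end{proposition}

\begin{proof}
Assume \eqref{eq:dec} and \eqref{eq:hyp}, and let $i\in B_r$. For all $a\in\N^n$ we have $S_rT^az\sim_iT^az$, and so $(\D_{S_r}f_i)(T^az)=0$. Now $\D_{S_1}\cdots\D_{S_N}f_i(z)$ is a signed sum of such values, hence it vanishes. Summing over $i$ gives the claim.
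\end{proof}

Call $E\subseteq A$ \emph{stable} if $T_jE\subseteq E$ for all $j$. Decomposability and Condition \cond\ pass to restrictions to stable sets, and restriction creates no new singular primes.

Call $A$ \emph{connected} if for all $x,y\in A$ there are $a,b\in\N^n$ with $T^ax=T^by$. In general this relation between $x$ and $y$ is an equivalence relation whose classes, the \emph{orbits}, are stable and connected. Decompositions can be chosen independently on the orbits, so we may always assume that $A$ is connected. In that case every nonempty stable set $E$ is connected, and every point is mapped into $E$ by some $T^a$. In particular, any two nonempty stable sets meet.

The proof of sufficiency rests on three lemmas, all valid for arbitrary $\Gamma$. The first is the lifting argument of \cite[Section~2]{FR} and \cite[Lemma~3.3]{FHKR}.

\begin{lemma}\label{lem:lift}
Suppose that $\D_{T_1}f=g_2+\dots+g_n$, where each $g_j$ is $T_j$-invariant and
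\begin{equation}\label{eq:cycle}
\sum_{s=0}^{k-1}g_j(T_1^sy)=0\qquad\text{whenever $k\ge1$ and $T_1^ky\sim_jy$}.
\end{equation}
Then $f$ is decomposable.
\end{lemma}

\begin{proof}
It suffices to find $T_j$-invariant functions $f_j$ with $\D_{T_1}f_j=g_j$ for $j\ge2$, because then $f-f_2-\dots-f_n$ is $T_1$-invariant.

Fix $j$. On $X=A/{\sim_j}$ the map $T_1$ induces a map $S$, and $g_j$ induces a function $g$ whose sum over every cycle of $S$ is zero. We must solve $\D_Su=g$ on $X$. Choose a point $x_0$ in each $\sim_S$-class. If $S^mx=S^lx_0$, put
\[
u(x)=\sum_{s=0}^{l-1}g(S^sx_0)-\sum_{s=0}^{m-1}g(S^sx).
\]
The value is unchanged if $(l,m)$ is replaced by $(l+1,m+1)$. So in comparing two admissible pairs we may assume that they are $(l,m)$ and $(l',m)$. Then $S^lx_0=S^{l'}x_0$, and the two values differ by a multiple of a sum over a cycle, which is zero. Thus $u$ is well defined. Taking $m\ge1$ and using the pair $(l,m-1)$ for $Sx$, we get $u(Sx)-u(x)=g(x)$.
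\end{proof}

Call $f$ \emph{almost decomposable} if, for every $i$, the function $\D_{T_i}f$ is decomposable with respect to the $n-1$ maps $T_j$, $j\ne i$. For $n=1$ this means that $\D_{T_1}f=0$. Decomposable functions are almost decomposable. The property passes to integer multiples and to restrictions to stable sets.

\begin{lemma}[\textbf{Extension}]\label{lem:ext}
Let $f:A\to\Gamma$, let $E\subseteq A$ be stable, and let $f|_E=f_1+\dots+f_n$ be an invariant decomposition on $E$. Assume that one of the following holds:
\begin{enumerate}[a)]
\item $f$ is almost decomposable, and every point of $A$ is mapped into $E$ by some $T^a$;
\item $f$ is decomposable.
\end{enumerate}
Then $f_1,\dots,f_n$ extend to an invariant decomposition of $f$ on $A$.
\end{lemma}

\begin{proof}
We prove both statements together by induction on $n$. For $n=1$ the function $f$ is itself $T_1$-invariant, and there is nothing to do. Let $n\ge2$.

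a) Fix $i$. The set $E'=T_i^{-1}(E)$ is stable and contains $E$. We first extend the decomposition to $E'$. The function $f_i':=f_i\circ T_i$ is defined on $E'$, is $T_i$-invariant, and extends $f_i$. On $E'$ we have $f\circ T_i=\sum_jf_j\circ T_i$, and therefore
\[
f-f_i'=\sum_{j\ne i}f_j\circ T_i-\D_{T_i}f .
\]
Each $f_j\circ T_i$ is $T_j$-invariant on $E'$, and $f$ is almost decomposable. Hence $f-f_i'$ is decomposable on $E'$ with respect to the maps $T_j$, $j\ne i$. Its restriction to $E$ is $\sum_{j\ne i}f_j$. By statement b) for these $n-1$ maps, the functions $f_j$, $j\ne i$, extend to a decomposition of $f-f_i'$ on $E'$. Together with $f_i'$ they give the required extension to $E'$.

Repeat this step, letting $i$ run cyclically through $1,\dots,n$. We obtain compatible decompositions on an increasing sequence of stable sets, which includes the preimage of $E$ under $(T_1\cdots T_n)^m$ for every $m$. By assumption these sets exhaust $A$.

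b) Let $\widehat E$ be the set of points that some $T^a$ maps into $E$. Both $\widehat E$ and its complement are stable. Use a) on $\widehat E$, and any decomposition of $f$ on the complement.
\end{proof}

In particular, an almost decomposable function on a connected set is decomposable as soon as it is decomposable on one nonempty stable subset.

\begin{lemma}\label{lem:mult}
Let $A$ be connected, $n\ge2$ and $k\ge1$, and let $f$ be almost decomposable. Suppose that $f$ has a $(T_1^k,T_3,\dots,T_n)$-invariant decomposition on some nonempty stable set $E$. Then $kf$ has a $(T_1,\dots,T_n)$-invariant decomposition on $A$.
\end{lemma}

\begin{proof}
Write $f=u+f_3+\dots+f_n$ on $E$, with $u$ invariant under $T_1^k$. Put $\Sigma g=\sum_{s=0}^{k-1}g\circ T_1^s$. Then $\Sigma u$ is $T_1$-invariant and $\Sigma f_j$ is $T_j$-invariant, so $\Sigma f$ is decomposable on $E$. The difference
\[
\Sigma f-kf=\sum_{s=0}^{k-1}\sum_{r=0}^{s-1}(\D_{T_1}f)\circ T_1^r
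\]
is decomposable because $\D_{T_1}f$ is. Hence $kf$ is decomposable on $E$, and Lemma~\ref{lem:ext} applies to $kf$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{th:group}]
We use induction on $n$. For $n=1$, Condition \cond\ includes $\D_{T_1}f=0$. Let $n\ge2$, let $A$ be connected, and let $f$ satisfy Condition \cond.

\smallskip\noindent\emph{Step 1: $f$ is almost decomposable.}
Using partitions in which $\{i\}$ is a block, with the map $T_i$ attached to it, we see that $\D_{T_i}f$ satisfies Condition \cond\ for the maps $T_j$, $j\ne i$. Every singular prime of this subsystem is singular for the full system. So the induction hypothesis applies.

\smallskip\noindent\emph{Step 2: if $i\ne j$, $k\ge1$ and $T_i^ky\sim_jy$ for some $y\in A$, then $kf$ is decomposable.}
We may take $i=1$ and $j=2$. Put $U=T_1^k$ and
\[
E=\{x\in A:Ux\sim_2x\}.
\]
This set is nonempty and stable. On $E$, the relation $x\sim_Ux'$ implies both $x\sim_1x'$ and $x\sim_2x'$. We check that the induction hypothesis applies to $f|_E$ and the $n-1$ maps $U,T_3,\dots,T_n$, which we index by $1,3,\dots,n$.

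Take a partition of this index set, maps $S_r$ and a point $z\in E$ as in Condition \cond\ for the new system. Say that $1\in B_1$, and add the index $2$ to $B_1$. Each $S_r$ is a positive power of one of the original maps with index in $B_r$. Also $S_1z\sim_Uz$ gives $S_1z\sim_1z$ and $S_1z\sim_2z$. Thus \eqref{eq:hyp} holds for the original system, and $\D_{S_1}\cdots\D_{S_N}f(z)=0$. So $f|_E$ satisfies Condition \cond\ for the new system.

The new system has no new singular primes. Indeed, for $t\ge3$ we have $(a,b)\in H_x(U,T_t)$ if and only if $(ka,b)\in H_x(T_1,T_t)$. Suppose that $U,T_t$ are related at $x$; then so are $T_1,T_t$. If $p$ is not singular for the original system, there is $(a,b)\in H_x(T_1,T_t)\setminus p\Z^2$. With $g=\gcd(a,k)$ we get $(a/g,\,kb/g)\in H_x(U,T_t)$. This pair is not in $p\Z^2$, for if $p$ divides $a/g$, then it divides neither $b$ nor $k/g$.

By induction $f|_E$ has a $(U,T_3,\dots,T_n)$-invariant decomposition. Lemma~\ref{lem:mult} now completes Step 2.

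\smallskip\noindent\emph{Step 3: the case of a related pair.}
Suppose that $T_i,T_j$ are related at $x$ for some $i\ne j$, and put $H=H_x(T_i,T_j)$. The integers $q$ for which $qf$ is decomposable form a subgroup $I$ of $\Z$. If $(a,b)\in H$ and $a>0$, then $y=T_i^mx$ satisfies $T_i^ay\sim_jy$ for large $m$, so $a\in I$ by Step 2. Changing signs and interchanging $i$ and $j$, we see that $I$ contains both coordinates of every element of $H$. Hence it contains their greatest common divisor $d\ge1$. (A similar use of B\'ezout's identity appears in the proof of \cite[Theorem~4.1]{FHKR}.)

Since $H\subseteq d\Z^2$, every prime factor of $d$ is singular. So multiplication by $d$ is an automorphism of $\Gamma$. Applying its inverse to a decomposition of $df$ gives a decomposition of $f$.

\smallskip\noindent\emph{Step 4: the remaining case.}
Suppose that no two of the maps are related at any point. Then at most one of them has a periodic point. Indeed, if $i\ne j$, $a,b\ge1$, and the stable sets $\{x:T_i^ax=x\}$ and $\{x:T_j^bx=x\}$ are nonempty, then they meet, and $T_i,T_j$ are related at any common point. As $n\ge2$, we may assume that $T_1$ has no periodic point.

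If $T_1^ky\sim_jy$ with $k\ge1$ and $j\ge2$, then $(k,b)\in H_y(T_1,T_j)$ for some $b$. The maps are not related, so $b=0$. But then $T_1^mT_j^my$ is a periodic point of $T_1$ for large $m$, a contradiction. Thus \eqref{eq:cycle} is vacuous for all $j\ge2$. By Step 1 and Lemma~\ref{lem:lift}, $f$ is decomposable.
\end{proof}

\section{Other groups of values and applications}\label{sec:appl}

We begin with two examples. Let $p$ be a prime. For $y$ in $\Z$ or $\Z_p$ let $[y]\in\{0,\dots,p-1\}$ be its residue, and put
\[
c(y,z)=\frac{[y]+[z]-[y+z]}{p}\in\{0,1\}.
\]
Summing over a complete residue system gives $\sum_{y\in\Z_p}c(y,z)=[z]$. The functions below are the standard cocycles of a cyclic group in degrees two and three. Austin \cite[Examples~1.6 and~1.7]{Au} used their analogues on tori to obtain nontrivial solutions of partial difference equations. The first example also generalizes the one on $\Z_2\times\Z_2$ in \cite{FHKR}.

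\begin{example}\label{ex:three}
Suppose that $\gamma\in\Gamma\setminus p\Gamma$. On $\Z_p\times\Z_p$ or on $\Z_p\times\Z$, take the periods $(1,0)$, $(0,1)$, $(1,-1)$ and the function $f(y,z)=c(y,z)\gamma$. The definition of $c$ is a real valued decomposition with these periods, so $c$ satisfies Condition \cond. The equations of that condition have integer coefficients, so $f$ satisfies them too.

Assume that $f=f_1+f_2+f_3$ is a decomposition, and sum over $y\in\Z_p$. The sums of $f_2$ and $f_3$ do not depend on $z$, so $[z]\gamma=pf_1(0,z)+\text{const}$. Comparing $z=1$ with $z=0$ gives $\gamma\in p\Gamma$, a contradiction.
\end{example}

\begin{example}\label{ex:four}
Suppose that $\gamma\in\Gamma$ has order $p$. On $\Z_p^3$ take the periods
\[
a_1=(1,0,0),\quad a_2=(1,-1,0),\quad a_3=(0,1,-1),\quad a_4=(0,0,1)
\]
and the function $f(x,y,z)=x\,c(y,z)\gamma$. On $\Z^3$ we have
\[
p\,x\,c(y,z)=-y[z]+(x+y)[z]-x[y+z]+x[y],
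\]
and the $j$th term on the right is $a_j$-periodic. Hence $\D_{a_1}\cdots\D_{a_4}$ annihilates the integer valued function $x\,c(y,z)$, and therefore also $f$. The subgroups $\langle a_j\rangle$ of $\Z_p^3$ have pairwise trivial intersections. So only the partition into singletons gives a nontrivial equation in \eqref{eq:transl}, and these equations follow from $\D_{a_1}\cdots\D_{a_4}f=0$. Thus $f$ satisfies Condition \cond.

Assume that $f=f_1+\dots+f_4$ is a decomposition, and sum over $y\in\Z_p$. The sums of $f_1$ and $f_2$ depend only on $z$, and those of $f_3$ and $f_4$ only on $x$. So $x[z]\gamma=\varphi(x)+\psi(z)$ for some $\varphi,\psi$. The alternating sum over $x,z\in\{0,1\}$ gives $\gamma=0$, a contradiction.
\end{example}

On the finite groups in these examples, $p$ is the only singular prime. So whenever multiplication by $p$ is not a bijection of $\Gamma$, the conclusion of Theorem~\ref{th:group} fails for a system whose only singular prime is $p$. In this sense its hypothesis is optimal. If we fix the number of maps instead, the answer is as follows.

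\begin{theorem}\label{th:class}
Fix $n\ge1$ and an Abelian group $\Gamma$. Condition \cond\ characterizes the decomposable functions $A\to\Gamma$, for every set $A$ and all commuting maps $T_1,\dots,T_n$ of $A$, if and only if
\begin{enumerate}[i)]
\item $n\le2$, or
\item $n=3$ and $\Gamma$ is divisible, or
\item $n\ge4$ and $\Gamma$ is divisible and torsion free.
\end{enumerate}
\end{theorem}

\begin{proof}
Repeating a period affects neither decomposability nor the validity of \eqref{eq:transl}. So Example~\ref{ex:three} shows that $\Gamma$ must be divisible if $n\ge3$, and Example~\ref{ex:four} shows that it must be torsion free if $n\ge4$.

Conversely, case iii) follows from Theorem~\ref{th:group}, and $n=1$ is trivial. The other cases adapt the arguments of \cite{FR} for real functions. Let $f$ satisfy Condition \cond.

If $n=2$, then $g_2=\D_{T_1}f$ is $T_2$-invariant. The sum in \eqref{eq:cycle} equals $\D_{T_1^k}f(y)$, which vanishes by Condition \cond\ with a single block. So Lemma~\ref{lem:lift} applies.

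Now let $n=3$, let $\Gamma$ be divisible, and let $A$ be connected. By the case $n=2$, $f$ is almost decomposable. For $j=2,3$ let $k_j$ be the least positive integer such that $T_1^{k_j}y\sim_jy$ for some $y$, and put $k_j=0$ if there is none. The two sets $\{y:T_1^{k_j}y\sim_jy\}$ are nonempty and stable. By Lemma~\ref{lem:ext} we may replace $A$ by their intersection. By minimality, $T_1^ky\sim_jy$ now holds if and only if $k$ is a multiple of $k_j$.

Write $\D_{T_1}f=g_2+g_3$ with $g_j$ invariant under $T_j$, and put
\[
\sigma_j=\sum_{s=0}^{k_j-1}g_j\circ T_1^s\qquad(j=2,3).
\]
The function $\sigma_j$ is invariant under $T_1$ and $T_j$. If $\{j,j'\}=\{2,3\}$, then
\[
\D_{T_{j'}}\sigma_j=\D_{T_{j'}}\D_{T_1^{k_j}}f=0,
\]
trivially if $k_j=0$, and by Condition \cond\ with the blocks $\{1,j\}$, $\{j'\}$ otherwise. Since $A$ is connected, $\sigma_2$ and $\sigma_3$ are constants.

We claim that there is $\theta\in\Gamma$ with $\sigma_2=k_2\theta$ and $\sigma_3=-k_3\theta$. If some $k_j$ is zero, then $\sigma_j=0$, and the claim follows from divisibility. Otherwise write $k_2=e\alpha$ and $k_3=e\beta$ with $e=\gcd(k_2,k_3)$, and choose integers with $\lambda\alpha+\nu\beta=1$. Condition \cond\ with a single block gives
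\[
0=\D_{T_1^{e\alpha\beta}}f=\beta\sigma_2+\alpha\sigma_3 .
\]
Hence $\tau=\lambda\sigma_2-\nu\sigma_3$ satisfies $\alpha\tau=\sigma_2$ and $\beta\tau=-\sigma_3$. Any $\theta$ with $e\theta=\tau$ proves the claim.

The functions $g_2-\theta$ and $g_3+\theta$ have sum $\D_{T_1}f$ and satisfy \eqref{eq:cycle}. Lemma~\ref{lem:lift} finishes the proof.
\end{proof}

For translations and torsion free $\Gamma$ we can also decide the question for each individual domain. (For groups $\Gamma$ with torsion we do not obtain such a classification.)

\begin{corollary}\label{cor:int}
Let $\IA$ be an Abelian group.
\begin{enumerate}[a)]
\item Let $\Gamma$ be torsion free. The equations \eqref{eq:transl} characterize the decomposable functions $\IA\to\Gamma$ for all finite systems of periods if and only if $p\Gamma=\Gamma$ for every prime $p$ such that $\IA$ contains a copy of $\Z_p\times\Z_p$ or $\Z_p\times\Z$.
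\item The following are equivalent.
\begin{enumerate}[i)]
\item Every function $\IA\to\Z$ with a real valued periodic decomposition has an integer valued one with the same periods.
\item $\IA$ is torsion free or isomorphic to a subgroup of $\Q/\Z$.
\end{enumerate}
\end{enumerate}
\end{corollary}

\begin{proof}
a) Sufficiency follows from Theorem~\ref{th:group} and Remark~\ref{rem:transl}. For necessity, extend the function of Example~\ref{ex:three} by zero from the subgroup to $\IA$.

b) By Theorem~\ref{th:main} and part a), statement i) holds exactly when $\IA$ contains no $\Z_p\times\Z_p$ and no $\Z_p\times\Z$. The absence of all $\Z_p\times\Z$ means that $\IA$ is torsion free or a torsion group. A torsion group contains no $\Z_p\times\Z_p$ exactly when its primary components are cyclic or quasicyclic, that is, when it embeds in $\Q/\Z$.
\end{proof}

Finally, we give a criterion that needs no assumption on $\Gamma$ or on the commuting maps. By Example~\ref{ex:three} it cannot consist of homogeneous linear equations alone, so we allow congruences. For a finitely supported $\mu:A\to\Z$ write $\langle\mu,f\rangle=\sum_x\mu(x)f(x)$.

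\begin{theorem}\label{th:finite}
For any commuting maps $T_1,\dots,T_n$ of $A$, any Abelian group $\Gamma$ and any $f:A\to\Gamma$, the following are equivalent.
\begin{enumerate}[i)]
\item $f$ is decomposable.
\item On each finite subset of $A$, $f$ agrees with a decomposable function.
\item If $q\in\N$ and $\mu:A\to\Z$ is finitely supported, and if for every $j$ the sum of $\mu$ over every $\sim_j$-class lies in $q\Z$, then $\langle\mu,f\rangle\in q\Gamma$.
\end{enumerate}
\end{theorem}

We use the classical fact that an Abelian group of bounded exponent is algebraically compact: a system of linear equations with integer coefficients is solvable in it if every finite subsystem is \cite[Theorems~27.5 and~38.1]{Fu}.

\begin{proof}
Clearly i) implies ii). For a finite set $F\subseteq A$, statement ii) asks for a solution of a finite system $Mu=f|_F$ with an integer matrix $M$, the unknowns being the values of the $f_j$ on the classes that meet $F$. Statement iii), for $\mu$ supported in $F$, says that $\mu M\equiv0\pmod q$ implies $\langle\mu,f\rangle\in q\Gamma$. These two properties are equivalent for diagonal $M$, and hence for all $M$ by the Smith normal form. So ii) and iii) are equivalent. Call functions with these properties \emph{locally decomposable}.

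We prove by induction on $n$ that a locally decomposable $f$ is decomposable. The case $n=1$ is clear. Let $n\ge2$ and let $A$ be connected. If $g$ is locally decomposable, then $\D_{T_i}g$ is locally decomposable with respect to the maps $T_j$, $j\ne i$; apply ii) to $F\cup T_iF$. So by induction every locally decomposable function is almost decomposable.

If $T_1^ky\sim_jy$ never holds with $k\ge1$ and $j\ge2$, then Lemma~\ref{lem:lift} shows that $f$ is decomposable. Otherwise we may assume that $T_1^ky\sim_2y$. By Lemma~\ref{lem:ext} we may replace $A$ by $\{T^ay:a\in\N^n\}$. Now all $T_1$-invariant and all $T_2$-invariant functions are $T_1^k$-invariant. A locally decomposable function is therefore also locally decomposable with respect to $T_1^k,T_3,\dots,T_n$. The induction hypothesis and Lemma~\ref{lem:mult} give:
\begin{equation}\label{eq:kg}
\text{$kg$ is decomposable for every locally decomposable $g:A\to\Gamma$.}
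\end{equation}
It remains to write $f$ as the sum of a decomposable function and such a $kg$.

Let $P$ be the free Abelian group on the disjoint union of the sets $A/{\sim_j}$. For $x\in A$ let $\pi(x)\in P$ be the sum of the $n$ classes of $x$. Extend $\pi$ additively to finitely supported $\mu$, and let $L\subseteq P$ be its image. The hypothesis of iii) then reads $\pi(\mu)\in qP$. The maps $T_j$ make $P$ a module over the Noetherian ring $\Z[t_1,\dots,t_n]$. It is generated by the $n$ classes of $y$, and $L$ is a submodule. The torsion subgroup of $P/L$ is a submodule, hence finitely generated as a module, and so it is annihilated by some integer $e\ge1$.

Put $m=ke$. The reduction of $f$ modulo $m\Gamma$ is locally decomposable, and $\Gamma/m\Gamma$ is algebraically compact. So this reduction is decomposable. Lifting the values of its components to $\Gamma$, class by class, we obtain a decomposable $f^0:A\to\Gamma$ such that $f-f^0$ takes values in $m\Gamma$.

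By iii) with $q=0$, the map $\mu\mapsto\langle\mu,f-f^0\rangle$ vanishes on $\ker\pi$, so it induces a homomorphism $L\to m\Gamma$. The group $L$ is free, being a subgroup of $P$. Hence this homomorphism equals $m\psi$ for some homomorphism $\psi:L\to\Gamma$. Put $g(x)=e\psi(\pi(x))$, so that $f=f^0+kg$.

We check iii) for $g$. If $\pi(\mu)=0$, then $\langle\mu,g\rangle=0$. If $\pi(\mu)=qv$ with $q\ge1$ and $v\in P$, then $ev\in L$, and
\[
\langle\mu,g\rangle=\psi(qev)=q\psi(ev)\in q\Gamma .
\]
Thus $g$ is locally decomposable, and \eqref{eq:kg} shows that $f$ is decomposable.
\end{proof}

\begin{corollary}
Let $T_1,\dots,T_n$ be commuting maps of $A$. A function $f:A\to\Z$ has an integer valued decomposition if and only if it satisfies Condition \cond\ and, for every power $q$ of a singular prime, its reduction modulo $q$ has a decomposition with values in $\Z_q$.
\end{corollary}

\begin{proof}
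Only sufficiency needs proof. If $q$ is a power of a prime that is not singular, then $f$ modulo $q$ is decomposable by Theorem~\ref{th:group}. By the Chinese remainder theorem, $f$ is therefore decomposable modulo every $q\ge1$. This gives statement iii) of Theorem~\ref{th:finite} for $q\ge1$. It follows for $q=0$ as well, since an integer divisible by every positive integer is zero.
\end{proof}

\end{document}
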